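\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\s}{{\scriptscriptstyle \leqslant}}
\newcommand{\n}{{\scriptscriptstyle \lhd}}

\begin{document}

\title[Optimal bounds for subgroup growth of nilpotent groups]{Optimal bounds for the degree of polynomial subgroup growth of nilpotent groups}
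\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subgroup growth, zeta functions of groups and rings, degenerations of algebras}
\subjclass[2020]{11M41; 20E07}

\begin{abstract}
Let $N$ be a non-abelian finitely generated torsion-free nilpotent group of Hirsch length $h$ and class $c$, whose abelianization has rank $d$. We prove that the degree $\alpha_N^\s$ of polynomial subgroup growth of $N$ is at most $\max\{d,\mu(h)\}$, where $\mu(h)=h-2\sqrt h+O(1)$ is an explicit rational number. The bound is attained for all $h$ and $d$, and it fails for exactly one commensurability class. We deduce the optimal bounds in terms of $h$ and $c$ for subgroups, and also give those for normal subgroups. In particular $\alpha_N^\s\leq h-1$, and $\alpha_N^\s=d$ whenever $d>(h-d)^2/4$, with the same exception.

We also express the abscissa of convergence and the order of the leading pole of the zeta functions of a ring through the dimensions and components of a sequence of projective varieties. It follows that the abscissa cannot decrease under a degeneration of the complex Mal'cev completion, which strengthens an invariance theorem of Sulca. Finally, we construct two lattices in the same nilpotent Lie group whose subgroup zeta functions have leading poles of different orders.
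\end{abstract}

\maketitle

\section{Introduction}

\noindent For a finitely generated group $G$, let $a_n^\s(G)$ count its subgroups of index $n$, and let $a_n^\n(G)$ count the normal ones. Following Grunewald, Segal and Smith \cite{GSS}, we encode these numbers in the series
\begin{align*}
\zeta_G^*(s):=\sum_{n=1}^\infty a_n^*(G)n^{-s},\qquad *\in\{\leq,\lhd\}.
\end{align*}
We write $\alpha_G^*$ for the abscissa of convergence. This paper concerns \emph{$\mf T$-groups}, that is, finitely generated torsion-free nilpotent groups. For an infinite $\mf T$-group $N$, du Sautoy and Grunewald \cite{dSG} proved that $\alpha_N^*$ is rational and that $\zeta_N^*(s)$ continues meromorphically a little beyond it. If $b_N^*$ is the order of the pole at $\alpha_N^*$, then
\begin{align*}
\sum_{i=1}^n a_i^*(N)\sim C\, n^{\alpha_N^*}(\log n)^{b_N^*-1}
\end{align*}
for some $C>0$. Thus $\alpha_N^*$ is the degree of polynomial (normal) subgroup growth of $N$. We study how $\alpha_N^*$ and $b_N^*$ depend on the structure of $N$.

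\subsection{Zeta functions of $\mf T$-groups}
Let $N$ be a non-abelian $\mf T$-group of Hirsch length $h$ and class $c$, and let $d$ be the rank of its abelianization. Then $2\leq d\leq h-c+1$, and $d\leq\alpha_N^\n\leq\alpha_N^\s\leq h$ by \cite{GSS}. Lower bounds for $\alpha_N^\s$ that are linear in $h$ go back to Klopsch \cite{Kl}, and bounds for $\alpha_N^\n$ in class $2$ are given in \cite{GSS,Pa}.

Let $S_h^*$ be the set of values of $\alpha_N^*$ on non-abelian $\mf T$-groups of Hirsch length $h$. Sulca \cite{Su} raised the question of finding its maximum. In \cite[Theorem A]{Su} he proved that $\alpha_N^\n\leq h-1$, which is attained, and that
\begin{align}\label{old bound}
\alpha_N^\s\leq h-\tfrac12\quad\text{if } c=2,\qquad\qquad \alpha_N^\s\leq h-\tfrac1{c-1}\quad\text{if } c>2.
\end{align}
As far as we know, \eqref{old bound} is the best general upper bound available. Our first theorem replaces it by the optimal one. Put
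\begin{align*}
\mu(h):=\max_{1\leq k\leq h-1}\frac{k(h-k)+1}{k+1}=h+2-\min_{2\leq j\leq h}\Big(j+\frac hj\Big),
\end{align*}
where $k$ and $j$ are integers, so that $h/2\leq\mu(h)\leq h+2-2\sqrt h$. Let $F_{2,3}$ be the free nilpotent group of class $2$ on three generators.

\begin{mainthm}\label{thm:bounds}
Let $N$ be a non-abelian $\mf T$-group of Hirsch length $h$ and class $c$, with abelianization of rank $d$.
\begin{enumerate}
\item If $N$ is not commensurable with $F_{2,3}$, then
$$\alpha_N^\s\leq\max\{d,\mu(h)\}.$$
Equality holds if $N$ has an abelian normal subgroup with infinite cyclic quotient. If $N$ is commensurable with $F_{2,3}$, then $d=\mu(h)=3$ and $\alpha_N^\s=7/2$.
\item In all cases,
$$\alpha_N^\s\leq\max\{h-c+1,\mu(h)\}\qquad\text{and}\qquad\alpha_N^\n\leq h-c+1.$$
\item Whenever $2\leq c\leq h-1$, there is such a group, with $d=h-c+1$, for which all three inequalities are equalities.
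\end{enumerate}
\end{mainthm}

For example, if $h=100$ and $c=10$, then \eqref{old bound} gives $\alpha_N^\s\leq 100-\frac19$, while the largest possible value is $91$. Since $\alpha_N^*\geq d$, the theorem often determines the degree exactly.

\begin{maincor}\label{cor:values}
\begin{enumerate}
\item For $h\geq3$ we have $\max S_h^\s=h-1$. For $h\geq4$, the elements of $S_h^\s$ that are at least $\mu(h)$ are $\mu(h)$ itself, the integers between $\mu(h)$ and $h-1$, and, if $h=6$, the number $7/2$.
\item Let $N$ be as in Theorem \ref{thm:bounds}, not commensurable with $F_{2,3}$, and let $e=h-d$. If $d>e^2/4$, then $\alpha_N^\s=\alpha_N^\n=d$. If $d>e^2/4+2$, then also $b_N^\s=b_N^\n=1$.
\item For all $d$ and $e$ with $2\leq d\leq e^2/4$ there is a $\mf T$-group with these invariants and $\alpha_N^\s>d$.
\end{enumerate}
\end{maincor}

\begin{remark}
Some cases of equality were known from explicit computations. Paajanen found $\alpha^\s=\max\{d,\mu(2d-1)\}$ for the Grenham groups, a family of semidirect products $\Z^{2d-2}\rtimes\Z$ of class $2$; see \cite{Vo}. The value for $F_{2,3}$ is due to Taylor \cite{Ta}, and further groups of small Hirsch length are treated in \cite{dSW}. Shen and Voll \cite{SV} recently obtained $\alpha^\s=d$, with a simple pole if $d\geq4$, for the higher Heisenberg groups, where $e=1$. Our bound for $\alpha_N^\n$ is a short consequence of a theorem of Rossmann \cite{Ro}, who used it in the same way for groups of maximal class. The main content of Theorem \ref{thm:bounds} is the inequality in (1).
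\end{remark}

The other main result of \cite{Su}, its Theorem B, states that $\alpha_N^*$ depends only on the complex Mal'cev Lie algebra of $N$. We extend it to a comparison between non-isomorphic algebras. Recall that an $h$-dimensional $\C$-algebra \emph{degenerates} to another one if the structure constants of the second lie in the Zariski closure of the $\on{GL}_h(\C)$-orbit of those of the first.

\begin{mainthm}\label{thm:degeneration}
Let $N_1$ and $N_2$ be infinite $\mf T$-groups. If the complex Mal'cev Lie algebra of $N_1$ degenerates to that of $N_2$, then $\alpha_{N_1}^*\leq\alpha_{N_2}^*$ for $*\in\{\leq,\lhd\}$.
\end{mainthm}

Isomorphic algebras degenerate to each other, so this contains Sulca's theorem. He expected that $b_N^*$ is not an invariant of the complex Lie algebra, but his example is a pair of commutative rings with identity \cite[Remarks 1.6 and 1.9]{Su}. We confirm the expectation for subgroup growth.

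\begin{mainthm}\label{thm:pole}
There are $\mf T$-groups $N_1$ and $N_2$ of class $2$ with isomorphic real Mal'cev completions such that
$$\alpha_{N_1}^\s=\alpha_{N_2}^\s=250+\tfrac1{60},\qquad b_{N_1}^\s=2,\qquad b_{N_2}^\s=1.$$
\end{mainthm}

\begin{remark}
Two questions about normal subgroups are left open. We do not know the optimal bound for $\alpha_N^\n$ in terms of $h$ and $d$ when $d<\mu(h)$. Nor do we know whether $b_N^\n$ is determined by the complex Mal'cev Lie algebra.
\end{remark}

\subsection{Zeta functions of rings}
In this paper a \emph{ring} is a free abelian group $L$ of finite rank $h\geq1$ with a bilinear multiplication. Counting subrings or two-sided ideals of finite index defines $a_n^*(L)$, $\zeta_L^*(s)$, $\alpha_L^*$ and $b_L^*$. If $L$ is a Lie ring such that $L\otimes\Q$ is the rational Mal'cev Lie algebra of a $\mf T$-group $N$, then
\begin{align}\label{Malcev}
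\alpha_N^*=\alpha_L^*\qquad\text{and}\qquad b_N^*=b_L^*;
\end{align}
see \cite[Theorem 4.1]{GSS} and \cite[Proposition 3.7]{Su}. So it suffices to work with rings.

Let $X_n^*(L)$ be the projective scheme over $\Z$ whose points in a field $F$ are the $F[[t]]$-subalgebras (respectively, ideals) of codimension $n$ in $L\otimes F[[t]]$. Let $D_n^*(L)$ be the dimension of its fibre over $\Q$, with $\dim\emptyset=-\infty$. Let $\kappa_n^*(L)$ be the number of $\Q$-irreducible components of that fibre of dimension $D_n^*(L)$.

\begin{mainthm}\label{thm:formula}
Let $L$ be a ring and $*\in\{\leq,\lhd\}$.
\begin{enumerate}
\item We have
$$\alpha_L^*=\max_{n\geq1}\frac{D_n^*(L)+1}{n}.$$
The set $\mc N$ of those $n$ at which the maximum is attained is finite, and $b_L^*=\sum_{n\in\mc N}\kappa_n^*(L)$.
\item If $L\otimes\C$ degenerates to $\tilde L\otimes\C$ for a ring $\tilde L$, then $\alpha_L^*\leq\alpha_{\tilde L}^*$.
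\end{enumerate}
\end{mainthm}

Theorem \ref{thm:degeneration} follows from (2) and \eqref{Malcev}. Varieties of subalgebras over $F[[t]]$ were introduced by du Sautoy and Loeser \cite{dSL} to define motivic zeta functions. Part (1) restates the description of $\alpha_L^*$ and $b_L^*$ in \cite{dSG} without reference to a resolution of singularities. It is analogous to Musta\c t\u a's formula for the log canonical threshold in terms of jet schemes \cite{Mu}.

\subsection{Methodology}
By Theorem \ref{thm:formula}, to prove $\alpha_L^\s\leq\beta$ it is enough to show, for one $n$ at a time, that $L$ has $O(p^{\beta n-1})$ subrings of index $p^n$. As in \cite{GSS}, we sort the subrings $\Lambda$ by their intersection with the derived ring $L'$. A largest cyclic quotient of $L'/(\Lambda\cap L')$ defines an alternating form on $L$ for which $\Lambda$ is isotropic, and we count $\Lambda$ together with a maximal isotropic subgroup containing it. After a degeneration that brings $d$ above $\mu(h)-1$, this count gives $O(p^{\beta n})$ with $\beta=\max\{d,\mu(h)\}$. Examining the cases of near equality saves the last factor of $p$, except for $F_{2,3}$.

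\subsection{Organization and notation}
Section \ref{sec:cone} proves Theorem \ref{thm:formula}, and Section \ref{sec:lemmas} collects some counting lemmas. Theorem \ref{thm:bounds} and Corollary \ref{cor:values} are proved in Section \ref{sec:bounds}, and Theorem \ref{thm:pole} in Section \ref{sec:pole}.

The letter $p$ denotes a prime, and ``almost all'' means all but finitely many. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ may depend on the ring, on $n$ and on the partitions involved, but not on $p$. Subgroups of $\Z_p$-modules are understood to be submodules. For a partition $\lambda$, we write $|\lambda|$ for its size and $\lambda'$ for its conjugate. A group has \emph{type} $\lambda$ if it is isomorphic to $\bigoplus_i\Z/p^{\lambda_i}$, and the \emph{cotype} of a subgroup is the type of the quotient. The lower central series of a Lie ring $L$ is $L=\gamma_1\supset\gamma_2\supset\cdots$, and $L'=\gamma_2$.

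\section{Cone integrals and varieties of subrings}\label{sec:cone}

\noindent Let $L$ be an algebra over a commutative ring $R$, free of rank $h$. We define $X_n^*(L)$ inside the Grassmannian of direct summands of corank $n$ in the $R$-module $L\otimes_RR[t]/(t^n)$. It is cut out by the closed conditions of being stable under $t$ and being a subalgebra (respectively, an ideal). This scheme is projective over $R$, and its formation commutes with base change. An $F[[t]]$-submodule of codimension $n$ in $L\otimes F[[t]]$ contains $t^nL\otimes F[[t]]$, so the points are as described in the introduction.

Now let $R=\Z$. We fix $*$ and mostly omit it from the notation.

\begin{lemma}\label{lem:transfer}
Fix $n\geq1$. For almost all $p$,
\begin{align*}
a_{p^n}(L)=|X_n(L)(\F_p)|=\big(f_n(p)+O(p^{-1/2})\big)p^{D_n},
\end{align*}
where $f_n(p)$ is the number of $D_n$-dimensional components of $X_n(L)_{\overline\Q}$ fixed by a Frobenius element at $p$. In particular, $D_n$ is the least exponent $D$ such that $a_{p^n}(L)\ll p^D$ for almost all $p$.
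\end{lemma}

\begin{proof}
Let $\mf o$ be $\Z_p$ or $\F_p[[t]]$. The upper triangular matrices whose rows span a given submodule of finite index in $\mf o^h$ form a set of measure $(1-p^{-1})^hp^{-\sum_i in_i}$, where $n_1,\dots,n_h$ are the valuations of the diagonal entries. The row span is a subalgebra (respectively, an ideal) if and only if finitely many inequalities $\on{ord}f\leq\on{ord}g$ hold, where the $f$ and $g$ are integer polynomials in the entries that do not depend on $\mf o$ \cite[Section 5]{dSG}. So for both choices of $\mf o$, the number of subalgebras (ideals) of index $p^n$ is the same finite linear combination of volumes of sets defined by the same formulas.

By the transfer principle \cite{CL}, a set defined in the Denef--Pas language has the same volume over $\Z_p$ and over $\F_p[[t]]$ for almost all $p$. This gives the first equality. The second is the Lang--Weil estimate \cite{LW}. Finally, $f_n(p)\geq1$ for infinitely many $p$ if $X_n(L)_\Q\neq\emptyset$.
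\end{proof}

We need two facts from \cite[Sections 2--5]{dSG}; see also \cite[Sections 2 and 3]{Su}. The first is that every local factor $\zeta_{L,p}(s)=\sum_n a_{p^n}(L)p^{-ns}$ has abscissa of convergence strictly smaller than $\alpha_L$.

The second is the evaluation of $\zeta_{L,p}(s)$ as a cone integral. It involves a smooth variety $Y$ over $\Q$, a divisor $\bigcup_{\iota\in T}E_\iota$ on $Y$ with strict normal crossings, and a rational polyhedral cone $\mc C\subset\mathbb R_{\geq0}^T$. It also involves linear forms $A$ and $B$ on $\mathbb R^T$, with non-negative and positive integer coefficients respectively. For $I\subset T$, let $E_I^\circ$ be the locus of points that lie on $E_\iota$ exactly for $\iota\in I$. Let $\Gamma$ be the set of $u\in\mc C\cap\Z^T$ whose support $I(u)$ satisfies $E_{I(u)}^\circ\neq\emptyset$. Then, for almost all $p$,
\begin{align}\label{cone formula}
\zeta_{L,p}(s)=\sum_{u\in\Gamma}c_{I(u)}(p)\,p^{(h-s)A(u)-B(u)},\qquad
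c_I(p)=\frac{(p-1)^{|I|}\,|E_I^\circ(\F_p)|}{(1-p^{-1})^h\,p^{\dim Y}}.
\end{align}
A non-empty $E_I^\circ$ has dimension $\dim Y-|I|$. Hence the weights $c_{I(u)}(p)$ are bounded, and for infinitely many $p$ they are all at least $1/2$. The sets $I$ with $E_I^\circ\neq\emptyset$ are closed under taking subsets. By Gordan's lemma, $\Gamma$ is therefore a finite union of finitely generated monoids.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
(1) Comparing the coefficient of $p^{-ns}$ in \eqref{cone formula} with Lemma \ref{lem:transfer}, we find
\begin{align}\label{Dn}
D_n=\max\{hn-B(u):u\in\Gamma,\ A(u)=n\}.
\end{align}
Let $\mc G$ be a finite set of non-zero generators for the monoids that make up $\Gamma$. Since $pL$ is an ideal, $A$ does not vanish on $\mc G$. Put
$$\alpha:=h+\max_{u\in\mc G,\ A(u)>0}\frac{1-B(u)}{A(u)},\qquad \Psi(u):=(\alpha-h)A(u)+B(u).$$
Then $\Psi\geq1$ on $\mc G$, with equality for some $u$ with $A(u)>0$. As $\Psi$ is linear, $\Psi(u)\geq k$ whenever $u$ is a sum of $k$ elements of $\mc G$. By \eqref{Dn}, it follows that $D_n+1\leq\alpha n$ for all $n\geq1$, with equality on a finite non-empty set $\mc N$. It remains to identify $\alpha$ and the order of the pole.

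The values of $\Psi$ on $\Gamma$ have bounded denominators, and the number of $u\in\Gamma$ with $\Psi(u)\leq x$ grows polynomially in $x$. So $\sum_{\Psi(u)>1}p^{-\Psi(u)}\ll p^{-1-\delta}$ for some $\delta\in(0,1/2)$. The term of \eqref{cone formula} indexed by $u$ is $c_{I(u)}(p)p^{-\Psi(u)-(s-\alpha)A(u)}$. The terms with $A(u)=0$ add up to $1$, and those with $A(u)\notin\mc N\cup\{0\}$ have $\Psi(u)>1$. Using Lemma \ref{lem:transfer} for $n\in\mc N$, we obtain
$$\zeta_{L,p}(s)=1+\sum_{n\in\mc N}f_n(p)\,p^{-1-n(s-\alpha)}+O(p^{-1-\delta})$$
for $p$ outside a finite set $S$, uniformly for real $s\geq\alpha$.

Each $\Q$-irreducible component of dimension $D_n$ contributes to $f_n(p)$ the number of primes of degree one above $p$ in its field of constants. Hence $\sum_pf_n(p)p^{-1-x}=\kappa_n\log(1/x)+O(1)$ as $x\to0^+$. Thus $\prod_{p\notin S}\zeta_{L,p}(s)$ converges for $s>\alpha$, and as $s\to\alpha^+$ it has the order of magnitude of $(s-\alpha)^{-\sum_{n\in\mc N}\kappa_n}$. The factors with $p\in S$ converge and are positive at $\alpha_L$. Therefore $\alpha_L=\alpha$ and $b_L=\sum_{n\in\mc N}\kappa_n$.

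(2) Apply the construction of $X_n$ to the universal algebra over the affine space $\mathbb A_\C^{h^3}$ of structure constants. We get a projective morphism to $\mathbb A_\C^{h^3}$, so the locus over which the fibre has dimension at least $D_n(L)$ is closed. This locus contains the orbit of $L\otimes\C$, hence the point defined by $\tilde L\otimes\C$. Thus $D_n(L)\leq D_n(\tilde L)$ for all $n$, and (1) applies.
\end{proof}

\section{Counting subgroups of abelian groups}\label{sec:lemmas}

\noindent By Birkhoff's formula \cite{Bi} (see also \cite{Bu}), if $\tau\subset\lambda$, then the number of subgroups of cotype $\tau$ in a group of type $\lambda$ is
\begin{align}\label{Birkhoff}
\big(1+O(p^{-1})\big)\,p^{\sum_j\tau_j'(\lambda_j'-\tau_j')}.
\end{align}
The same holds in $\Z_p^e$, with $\lambda_j'=e$ for all $j$. In particular, $\Z_p^e$ has $O(p^{(e-1)n})$ subgroups of index $p^n$.

We also use the following standard fact. Let $M$ be a free $\Z_p$-module of finite rank and let $I\leq M$ satisfy $M/I\cong\Z_p^d$. Given $C\leq I$ and $B\leq M/I$, both of finite index, exactly $[I:C]^d$ subgroups of $M$ meet $I$ in $C$ and have image $B$. We call them the \emph{lifts} of $(B,C)$.

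\begin{lemma}\label{lem:below}
Let $Q\leq\Z_p^e$ have cotype $\tau$, and let $\rho\supset\tau$. The number of subgroups $C\leq Q$ that have cotype $\rho$ in $\Z_p^e$ is $\ll p^{\sum_j(\rho_j'-\tau_j')(e-\rho_j')}$.
\end{lemma}

\begin{proof}
Since $\on{GL}_e(\Z_p)$ is transitive on the subgroups of cotype $\tau$, this number is the number of pairs $C\leq Q$ of the given cotypes divided by the number of $Q$. By \eqref{Birkhoff}, its exponent is the sum over $j$ of $\rho_j'(e-\rho_j')+\tau_j'(\rho_j'-\tau_j')-\tau_j'(e-\tau_j')$.
\end{proof}

A finite abelian $p$-group with a non-degenerate alternating form is an orthogonal sum of hyperbolic planes $(\Z/p^{\nu_i})^2$, where $\nu_1\geq\nu_2\geq\cdots$. Its maximal isotropic subgroups $M$ satisfy $M=M^\perp$ and have index $p^{|\nu|}$. Their exact number is computed in \cite{SV}. We need only the following estimate.

\begin{lemma}\label{lem:Lagrangian}
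Such a group $G$ has $\ll p^{\sum_i i\nu_i}$ maximal isotropic subgroups.
\end{lemma}

\begin{proof}
We use induction on $|\nu|$. Let $m=\nu_1\geq1$, let $k$ be its multiplicity in $\nu$, and put $W=p^{m-1}G\cong\F_p^{2k}$. Multiplying the form by $p^{m-1}$ gives a non-degenerate form on $G/W^\perp\cong\F_p^{2k}$. The image of a maximal isotropic subgroup $M$ is isotropic, so it has dimension at most $k$. Hence $M\cap W=(M+W^\perp)^\perp$ has dimension at least $k$, and $M$ contains at least $p^{k-1}$ of the $O(p^{2k-1})$ lines of $W$.

Let $\langle x\rangle$ be such a line, and write $x=p^{m-1}y$. The element $y$ lies in a hyperbolic plane $(\Z/p^m)^2$ that splits off orthogonally. So the partition attached to $x^\perp/\langle x\rangle$ is obtained from $\nu$ by lowering $\nu_k$ by one. By induction, $O(p^{\sum_ii\nu_i-k})$ maximal isotropic subgroups contain $x$. Double counting gives the result.
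\end{proof}

\section{Optimal upper bounds for $\alpha_N^*$}\label{sec:bounds}

\noindent Throughout this section, $L$ is a non-abelian nilpotent Lie ring of rank $h$. We let $e$ be the rank of $L'$ and put
$$d=h-e\geq2,\qquad \beta=\max\{d,\mu(h)\},\qquad\theta=\beta-d.$$
By the definition of $\mu(h)$,
\begin{align}\label{sigma}
\sigma(k):=\beta(k+1)-k(h-k)-1=\beta+\theta k-k(e-k)-1\geq0\qquad(1\leq k\leq e).
\end{align}
In particular $\sigma(1)=2\beta-h\geq0$. The inequality $k(h-k)+1\leq d(k+1)$ is equivalent to $k(e-k)<d$, so
\begin{align}\label{threshold}
\theta=0\iff d\geq\mu(h)\iff d>e^2/4.
\end{align}
We write $\mf f_{2,3}$ for the rational Mal'cev Lie algebra of $F_{2,3}$.

\begin{proposition}\label{prop:main}
Assume that $\theta<1$, and let $n\geq1$.
\begin{enumerate}
\item $D_n^\s(L)\leq\beta n$.
\item If $d>e^2/4+2$ and $n\geq2$, then $D_n^\s(L)\leq dn-2$.
\item If $L\otimes\Q\not\cong\mf f_{2,3}$, then $D_n^\s(L)\leq\beta n-1$.
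\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:transfer}, we have to bound $a_{p^n}^\s(L)$ for large $p$. Let $Z$ be the intersection of $L'$ with the centre, and let $z\geq1$ be its rank. We replace $L$ by $L\otimes\Z_p$. For large $p$, the submodules $L'$, $\gamma_3$, $Z$ and $Z+\gamma_3$ are direct summands, and the injection $L'/Z\to\on{Hom}(L,\gamma_3)$ given by the bracket stays injective modulo $p$.

There are $O(p^{(d-1)n})$ subrings of index $p^n$ that contain $L'$, which is within all three bounds. We count the others.

\medskip\noindent\emph{Step 1: auxiliary subgroups.}
Let $\Lambda\not\supset L'$ be a subring of index $p^n$. Put $C=\Lambda\cap L'$, and let $\rho$ be the cotype of $C$ in $L'$. Write $m=\rho_1\geq1$ and $k_j=\rho_j'$, so that $1\leq k_j\leq e$ for $1\leq j\leq m$. Sums over $j$ will run over this range.

Choose $K$ with $C\leq K\leq L'$ and $L'/K\cong\Z/p^m$. By \eqref{Birkhoff}, there are $\gg p^{\sum_j(k_j-1)}$ choices. Write $K=\ker\phi$ for a surjection $\phi:L'\to\Z/p^m$, and let $R$ be the radical of the alternating form $\phi([x,y])$ on $L$. The values of this form generate $\Z/p^m$, so
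$$L/R\cong\bigoplus_{i=1}^g(\Z/p^{\nu_i})^2,\qquad m=\nu_1\geq\dots\geq\nu_g\geq1.$$
Since $R$ contains the centre, $2g\leq h-1$, and so $g<\beta$. The subring $\Lambda$ is isotropic because $[\Lambda,\Lambda]\subset C\subset K$. Choose a maximal isotropic subgroup $M\supset\Lambda$ of $L$. It contains $R$ and has index $p^\ell$, where $\ell=|\nu|$.

We will count the triples $(K,M,\Lambda)$ obtained in this way, each with weight $p^{-\sum_j(k_j-1)}$. Up to a constant, the total weight bounds the number of $\Lambda$. Given a triple, let $\tau$ be the cotype of $K\cap M$ in $L'$, and define $r$ and $\epsilon$ by
$$p^r=[L':K+(M\cap L')],\qquad p^\epsilon=[M+L':\Lambda+L'].$$
From $C\leq K\cap M\leq K$ we get $\tau_1=m$ and $1\leq\tau_j'\leq k_j$. Moreover,
\begin{align}\label{index}
[L':M\cap L']=p^{r+|\tau|-m},\qquad n=\ell+\epsilon-r+\sum_j(k_j-\tau_j'+1).
\end{align}
The second identity follows from the first, since $[M\cap L':C]=p^{n-\ell-\epsilon}$. The data $(\rho,\nu,\tau,r,\epsilon)$ take boundedly many values, so we may fix them.

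\medskip\noindent\emph{Step 2: the basic count.}
We choose $K$, $M$, $C$ and $\Lambda$ in turn.
\begin{itemize}
\item Since $Z\subset M\cap L'$, we have $\phi(Z)\equiv0\pmod{p^r}$. This leaves at most $p^{em-zr}$ maps $\phi$. Each $K$ arises from at least $p^m/2$ of them, so there are $O(p^{(e-1)m-zr})$ choices for $K$.
\item By Lemma \ref{lem:Lagrangian}, there are $O(p^{\sum_ii\nu_i})$ choices for $M$.
\item By Lemma \ref{lem:below}, there are $O(p^{\sum_j(k_j-\tau_j')(e-k_j)})$ choices for $C\leq K\cap M$.
\item The image of $\Lambda$ in $M/(M\cap L')\cong\Z_p^d$ has index $p^\epsilon$. There are $O(p^{(d-1)\epsilon})$ choices for it, and each has $p^{d(n-\ell-\epsilon)}$ lifts.
\end{itemize}
So the total weight is $O(p^{\beta n-\Delta})$, where
$$\beta n-\Delta=(e-1)m-zr+\sum_ii\nu_i+\sum_j\big((k_j-\tau_j')(e-k_j)-(k_j-1)\big)+d(n-\ell)-\epsilon.$$
Write $\beta n=dn+\theta n$, and substitute \eqref{index} for the last $n$. With \eqref{sigma}, this gives
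\begin{align}\label{Delta}
\Delta=\sum_{i=2}^g(\beta-i)\nu_i+(z-\theta)r+(1+\theta)\epsilon+\sum_jw_j,\qquad w_j:=\sigma(k_j)+(\tau_j'-1)(e-k_j-\theta).
\end{align}
Here
\begin{align}\label{wj}
\begin{aligned}
w_j&\geq\sigma(k_j)+(1-\theta)(\tau_j'-1)&&\text{if }k_j<e,\\
w_j&\geq\sigma(e)-\theta(e-1)=\beta+\theta-1\geq1&&\text{if }k_j=e.
\end{aligned}
\end{align}
Thus all terms in \eqref{Delta} are non-negative, which proves (1). If $d>e^2/4+2$, then $\theta=0$ and $w_1\geq\sigma(k_1)=d-1-k_1(e-k_1)\geq2$, which proves (2).

\medskip\noindent\emph{Step 3: saving a factor of $p$.}
To prove (3), we divide the triples into finitely many classes. For each class we show that either $\Delta\geq1$, or one of the counts in Step 2 can be reduced by a factor of $p$. If $\epsilon\geq1$, then $\Delta\geq1$. So assume from now on that $\epsilon=0$, that is, $M+L'=\Lambda+L'$.

\smallskip\noindent\emph{Case 1: $g\geq2$.}
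If $\beta\geq3$, then $\Delta\geq(\beta-2)\nu_2\geq1$. Otherwise $5\leq2g+1\leq h\leq2\beta<6$. Then $h=5$, $g=d=2$, $\beta=5/2$ and $\theta=1/2$, and the first sum in \eqref{Delta} is at least $1/2$.

If $L'\not\subset M$, then by \eqref{index} either $r\geq1$ or some $\tau_j'\geq2$. By \eqref{wj}, either alternative contributes another $1/2$ to $\Delta$. If $L'\subset M$, then $M$ corresponds to a subgroup of index $p^\ell$ in $L/L'\cong\Z_p^2$. This leaves $O(p^{\nu_1+\nu_2})$ choices for $M$ instead of $O(p^{\nu_1+2\nu_2})$.

\smallskip\noindent\emph{Case 2: $g=1$ and $L/M$ is not cyclic.}
Now $L/R\cong(\Z/p^m)^2$, and Step 2 allowed $O(p^m)$ choices for $M$. But $M/R$ is a subgroup of index $p^{m-2}$ in $p(L/R)$, so there are only $O(p^{m-2})$.

\smallskip
In the remaining cases $g=1$ and $L/M$ is cyclic. Then $H:=M+pL$ is the only subgroup of index $p$ containing $M$. A proper subring of a nilpotent Lie ring does not surject onto the abelianization, so $M+L'=\Lambda+L'\neq L$. Hence $H\supset L'$. Once $K$ and $H$ are known, there are at most $p^{m-1}$ choices for $M$. So we save a factor of $p$ whenever $H$ is determined by the earlier choices.

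\smallskip\noindent\emph{Case 3: $L'\not\subset R+pL$.}
As $R+pL$ has index $p^2$, we have $H=R+pL+L'$, which is determined by $K$.

\smallskip\noindent\emph{Case 4: $L'\subset R+pL$ and $\gamma_3\neq0$.}
Here $\phi(\gamma_3)=\phi([L',L])\equiv0\pmod p$. If $r=0$ or $\gamma_3\not\subset Z$, this condition reduces the number of $\phi$ by a factor of at least $p$. So let $r\geq1$ and $\gamma_3\subset Z$. If $z\geq2$ or $\theta=0$, then $\Delta\geq(z-\theta)r\geq1$.

We claim that the remaining possibility, $z=1$ and $\theta>0$, does not occur. In it we would have $Z=\gamma_3\cong\Z_p$. Let $p^u$ be the order of $\phi(\gamma_3)$. An element $y\in L'$ lies in $R$ if and only if $[y,L]\subset p^u\gamma_3$. By our choice of $p$, this means $y\in Z+p^uL'$. So
$$L'/(L'\cap R)\cong(\Z/p^u)^{e-1}.$$
Since $r\geq1$, we have $L'\not\subset R$, and so $u\geq1$. The displayed group embeds in $L/R\cong(\Z/p^m)^2$, whence $e\leq3$. On the other hand, $2\leq d\leq e^2/4$ by \eqref{threshold}. Thus $e=3$ and $d=2$. But then $L'/\gamma_3$ has rank $e-1=2$, which is impossible in a Lie ring with two generators.

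\smallskip\noindent\emph{Case 5: $\gamma_3=0$ and $k_1\geq2$.}
Now $L'$ is central, so $L'\subset R\subset M=\Lambda+L'$. In particular $K\cap M=K$, and in Step 2 we may choose $C$ before $M$. We show that $C$ determines $H$.

We have $[M,M]=[\Lambda,\Lambda]\subset C$, so $[H,H]\subset C+pL'$. As $k_1\geq2$, there are two linearly independent functionals on $L'/(C+pL')$. Composing them with the bracket gives two linearly independent alternating forms on $L/pL$, and the hyperplane $H/pL$ is isotropic for both. An alternating form with two distinct isotropic hyperplanes $\ker\xi$ and $\ker\xi'$ is a multiple of $\xi\wedge\xi'$. So at most one hyperplane is isotropic for both forms.

\smallskip\noindent\emph{Case 6: $\gamma_3=0$ and $k_1=1$.}
If $d>e$, then $\Delta\geq w_1=\sigma(1)=2\beta-h\geq d-e\geq1$. So let $d\leq e$.

Over $\Q$, the forms $\psi([x,y])$, with $\psi$ a functional on the derived algebra, make up an $e$-dimensional space of alternating forms on the $d$-dimensional abelianization. Suppose that all of them have rank at most $2$. It is classical that such a space is either of the form $\xi\wedge W$, and then has dimension less than $d$, or equals $\bigwedge^2W$ with $\dim W=3$. Since $d\leq e$, we would get $d=e=3$, so the Lie algebra would be $\mf f_{2,3}$. This is excluded.

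Hence some principal $4\times4$ Pfaffian of $\psi([x,y])$ is a non-zero quadratic polynomial in $\psi$, and it stays non-zero modulo large $p$. Since $g=1$, the reduction of $\phi$ modulo $p$ is a zero of this polynomial. In the present case $r=0$, and the number of $\phi$ drops from $p^{em}$ to $O(p^{em-1})$.

\smallskip
These cases are exhaustive, so (3) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By \eqref{Malcev}, we may work with a Lie ring $L$ as above.

(1) Suppose that $L\otimes\Q\not\cong\mf f_{2,3}$. If $\theta<1$, then $\alpha_L^\s\leq\beta$ by Proposition \ref{prop:main}(3) and Theorem \ref{thm:formula}(1).

If $\theta\geq1$, choose a central direct summand $I=\Z y$ of $L$ contained in $L'\otimes\Q$. Extend $y$ to a basis, replace $y$ by $y/\varepsilon$, and let $\varepsilon\to0$. This shows that $L\otimes\C$ degenerates to $\tilde L\otimes\C$, where $\tilde L=(L/I)\times I$. So $\alpha_L^\s\leq\alpha_{\tilde L}^\s$ by Theorem \ref{thm:formula}(2). The abelianization of $\tilde L$ has rank $d+1\leq\mu(h)<h$. Hence $\tilde L$ is non-abelian, it has the same $\beta$, and its $\theta$ is smaller by one. Also $\tilde L\otimes\Q\not\cong\mf f_{2,3}$, because it has an abelian direct factor. The upper bound follows by induction.

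Next suppose that $L$ has an abelian ideal $V$ with $L/V\cong\Z$. Note that $\mf f_{2,3}$ has no abelian ideal of codimension one. The subgroup $M=pL+V$ has index $p$ and satisfies $[M,M]\subset pV\subset pM$. So every subgroup between $pM$ and $M$ is a subring, and $a_{p^{k+1}}^\s(L)\geq p^{k(h-k)}$ for $1\leq k\leq h-1$. By Lemma \ref{lem:transfer} and Theorem \ref{thm:formula}(1), $\alpha_L^\s\geq\mu(h)$. As $\alpha_L^\s\geq d$ too, equality holds.

Finally, let $L\otimes\Q\cong\mf f_{2,3}$, so that $d=\mu(6)=3$. Subrings of index $p$ contain $L'$, so $D_1^\s=2$. Proposition \ref{prop:main}(1) gives $D_n^\s\leq3n$ for all $n$. Thus $\alpha_L^\s\leq7/2$. For large $p$, we obtain subrings of index $p^2$ by choosing a subgroup $H\supset L'$ of index $p$, a subgroup $C\supset[H,H]$ of index $p$ in $L'$, and a lift. There are $(p^2+p+1)(p+1)p^3$ such choices. So $D_2^\s=6$ and $\alpha_L^\s=7/2$.

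(2) The first inequality follows from (1), because $d\leq h-c+1$, and $7/2<5=h-c+1$ for $F_{2,3}$.

For the second, we use \cite[Theorem A]{Ro}: if $\varphi$ is a nilpotent endomorphism of $\Z^h$, then the zeta function counting $\varphi$-invariant subgroups has abscissa of convergence equal to the number $h-\on{rk}\varphi$ of Jordan blocks of $\varphi$. In $L\otimes\Q$, the elements $x$ with $[x,\gamma_i]\subset\gamma_{i+2}$ form a proper subspace for each $i=1,\dots,c-1$. Choose $x\in L$ outside all these subspaces. The image of $\on{ad}x$ then meets $\gamma_{i+1}\setminus\gamma_{i+2}$ for each $i$, so $\on{rk}(\on{ad}x)\geq c-1$. Ideals are invariant under $\on{ad}x$, and hence $\alpha_L^\n\leq h-c+1$.

(3) Take $N=\Z^{h-1}\rtimes\Z$, where a generator of $\Z$ acts by a unipotent matrix with one Jordan block of size $c$ and $h-1-c$ blocks of size $1$. This group has class $c$ and $d=h-c+1$. Apply the equality statement in (1) and the bound $\alpha_N^\n\geq d$.
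\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
Outside the exceptional commensurability class, Theorem \ref{thm:bounds}(1) shows that $\alpha_N^\s>\mu(h)$ forces $\alpha_N^\s=d$. By Theorem \ref{thm:bounds}(3), the value $\max\{d,\mu(h)\}$ occurs for every $d$ with $2\leq d\leq h-1$. Since $\mu(h)<h-1$ for $h\geq3$ and $\mu(h)\geq2$ for $h\geq4$, we obtain (1). Together with \eqref{threshold}, the same two statements give (3) and the first part of (2).

If $d>e^2/4+2$, then $D_n^\n\leq D_n^\s\leq dn-2$ for $n\geq2$ by Proposition \ref{prop:main}(2). For both values of $*$, the variety underlying $X_1^*(L)_\Q$ is the projective space of hyperplanes containing $L'$. So $b_N^*=1$ by Theorem \ref{thm:formula}(1).
\end{proof}

\section{The order of the pole is not a geometric invariant}\label{sec:pole}

\noindent By Theorem \ref{thm:formula}, to prove Theorem \ref{thm:pole} we need a Lie ring whose growth is governed by two families of subrings that are interchanged by an automorphism. Let $A_1=A_2=\Z^{10}$ and $T=\Z^{230}$, and put
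$$L=A_1\oplus A_2\oplus T\oplus(A_1\otimes A_2).$$
We define $[x,y]=x\otimes y$ for $x\in A_1$ and $y\in A_2$. The subrings $A_1$ and $A_2$ are abelian, and $T$ and $L'=A_1\otimes A_2$ are central. Thus $d=250$ and $e=100$.

\begin{lemma}\label{lem:example}
For all $n\geq1$ we have $D_n^\s(L)\leq250n$, with equality only if $60$ divides $n$. Moreover, $a_{p^{60}}^\s(L)=(2+O(p^{-1}))p^{15000}$.
\end{lemma}

\begin{proof}
We tensor with $\Z_p$ and keep the notation. For a partition $\lambda$ with at most $k$ parts, padded with zeros, put
$$\delta_k(\lambda):=\sum_j\lambda_j'(k-\lambda_j')=\sum_{1\leq i<i'\leq k}|\lambda_i-\lambda_{i'}|.$$

Let $\Lambda\leq L$ have index $p^n$. Let $B$ be its projection to $A_1\oplus A_2$, of index $p^\ell$, and let $C=\Lambda\cap L'$ have cotype $\rho$ in $L'$. Define $\epsilon$ by $n=\ell+\epsilon+|\rho|$. Then $\Lambda$ is a subring if and only if $[B,B]\subset C$. Given $B$ and $C$, there are $O(p^{249\epsilon})$ choices for $(\Lambda+L')/L'$, and each has $p^{250|\rho|}$ lifts.

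The subgroup $B$ is determined by $B_1=B\cap A_1$, by its projection $B_2$ to $A_2$, and by a homomorphism $f:B_2\to A_1/B_1$. Let $\lambda$ and $\nu$ be the cotypes of $B_1$ and $B_2$, and let $p^k$ be the order of $f$. Put $\delta=\delta_{10}(\lambda)+\delta_{10}(\nu)$. By \eqref{Birkhoff}, there are $O(p^{\delta+100k})$ subgroups $B$ with given $\lambda$, $\nu$ and $k$.

Let $\tau$ be the cotype of $[B,B]$ in $L'$. We estimate $\sum_j(\tau_j')^2$ in two ways. First, $[B,B]$ contains $B_1\otimes B_2$, whose cotype $\pi$ has the parts $\lambda_i+\nu_{i'}$ for $1\leq i,i'\leq10$. Hence $|\pi|=10\ell$. Keeping only the pairs of parts that share the index $i$ or the index $i'$, we see that $\delta_{100}(\pi)\geq10\delta$. So
\begin{align}\label{first}
\sum_j(\tau_j')^2\leq\sum_j(\pi_j')^2=100|\pi|-\delta_{100}(\pi)\leq1000\ell-10\delta.
\end{align}

Second, choose a basis $y_1,\dots,y_{10}$ of $B_2$ such that $f(y_1)$ has order $p^k$. The group $[B,B]/(B_1\otimes B_2)$, viewed inside $(A_1/B_1)\otimes B_2$, contains $f(y_1)\otimes y_i-f(y_i)\otimes y_1$ for $2\leq i\leq10$. These elements generate a group of order at least $p^{9k}$. So $|\tau|\leq10\ell-9k$, and
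\begin{align}\label{second}
\sum_j(\tau_j')^2\leq100|\tau|\leq1000\ell-900k.
\end{align}

By \eqref{Birkhoff}, the number of $C\supset[B,B]$ of cotype $\rho$ has exponent $\sum_j\rho_j'(\tau_j'-\rho_j')$. Averaging \eqref{first} and \eqref{second}, we get
$$\sum_j\rho_j'(\tau_j'-\rho_j')\leq\frac14\sum_j(\tau_j')^2\leq250\ell-\frac54\delta-\frac{225}2k.$$
Therefore the number of subrings with given $(\lambda,\nu,k,\tau,\rho,\epsilon)$ is $O(p^E)$ for an integer
$$E\leq250n-\frac14\delta-\frac{25}2k-\epsilon.$$
The value $E=250n$ requires $\delta=k=\epsilon=0$ and $\rho_j'=\tau_j'/2$ for all $j$. In that case $B=p^uA_1\oplus p^vA_2$ for some $u,v\geq0$, and $\rho$ has $50$ parts equal to $u+v$. Hence $n=60(u+v)$. For $n=60$ we have $(u,v)=(1,0)$ or $(0,1)$, and each of these gives $(1+O(p^{-1}))p^{2500}\cdot p^{250\cdot50}$ subrings. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

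\begin{proof}[Proof of Theorem \ref{thm:pole}]
By Lemma \ref{lem:example} and Theorem \ref{thm:formula}, $\alpha_L^\s=250+\frac1{60}$ and $\mc N=\{60\}$. By Lemma \ref{lem:transfer}, applied at primes with trivial Frobenius action, $X_{60}^\s(L)_{\overline\Q}$ has exactly two components of the maximal dimension $15000$.

We can name them. For $i\in\{1,2\}$, let $Y_i\subset X_{60}^\s(L)_\Q$ consist of the subalgebras whose image modulo $L'[[t]]$ is $tA_i[[t]]\oplus A_{3-i}[[t]]\oplus T[[t]]$. Such a subalgebra meets $L'[[t]]$ in a submodule of codimension $50$ that contains $tL'[[t]]$. So $Y_i$ is fibred in affine spaces of dimension $250\cdot50$ over the Grassmannian of $50$-planes in $100$-space. Thus $Y_1$ and $Y_2$ are disjoint, geometrically irreducible, of dimension $15000$, and defined over $\Q$. Their closures are the two components, and $b_L^\s=2$.

Let $\iota$ be the involution of $L$ that exchanges $A_1$ and $A_2$, fixes $T$, and sends $x\otimes y$ to $-y\otimes x$. It is an automorphism of Lie rings, and it exchanges $Y_1$ and $Y_2$. Let $\chi$ be the non-trivial automorphism of $\Q(\sqrt2)$, and let $\tilde L$ be the ring of fixed points of $\iota\otimes\chi$ in $L\otimes\Z[\sqrt2]$. By Galois descent, $\tilde L\otimes\Q(\sqrt2)\cong L\otimes\Q(\sqrt2)$. Hence $D_n^\s(\tilde L)=D_n^\s(L)$ for all $n$, and the two rings have the same $\alpha^\s$ and the same $\mc N$. The Galois action defined by $\tilde L$ is $\iota\otimes\chi$, which exchanges the two components. So $b_{\tilde L}^\s=\kappa_{60}^\s(\tilde L)=1$.

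Let $N_1$ and $N_2$ be $\mf T$-groups with rational Mal'cev Lie algebras $L\otimes\Q$ and $\tilde L\otimes\Q$. Since $\sqrt2\in\mathbb R$, their real Mal'cev completions are isomorphic. The theorem now follows from \eqref{Malcev}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1935), 385--401.

\bibitem{Bu} L. M. Butler, \emph{Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. \textbf{112} (1994), no. 539.

\bibitem{CL} R. Cluckers and F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. (2) \textbf{171} (2010), 1011--1065.

\bibitem{dSG} M. du Sautoy and F. Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. (2) \textbf{152} (2000), 793--833.

\bibitem{dSL} M. du Sautoy and F. Loeser, \emph{Motivic zeta functions of infinite-dimensional Lie algebras}, Selecta Math. (N.S.) \textbf{10} (2004), 253--303.

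\bibitem{dSW} M. du Sautoy and L. Woodward, \emph{Zeta functions of groups and rings}, Lecture Notes in Math. 1925, Springer, 2008.

\bibitem{GSS} F. J. Grunewald, D. Segal and G. C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{Kl} B. Klopsch, \emph{Linear bounds for the degree of subgroup growth in terms of the Hirsch length}, Bull. London Math. Soc. \textbf{32} (2000), 403--408.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Mu} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{Pa} P. M. Paajanen, \emph{On the degree of polynomial subgroup growth in class 2 nilpotent groups}, Israel J. Math. \textbf{157} (2007), 323--332.

\bibitem{Ro} T. Rossmann, \emph{Enumerating submodules invariant under an endomorphism}, Math. Ann. \textbf{368} (2017), 391--417.

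\bibitem{SV} J. Shen and C. Voll, \emph{Symplectic lattice counting and zeta functions of higher Heisenberg groups}, arXiv:2605.23003 (2026).

\bibitem{Su} D. Sulca, \emph{On the degree of polynomial subgroup growth of nilpotent groups}, arXiv:2109.04580 (2021).

\bibitem{Ta} G. Taylor, \emph{Zeta functions of algebras and resolution of singularities}, Ph.D. thesis, University of Cambridge, 2001.

\bibitem{Vo} C. Voll, \emph{Counting subgroups in a family of nilpotent semi-direct products}, Bull. London Math. Soc. \textbf{38} (2006), 743--752.

\end{thebibliography}

\end{document}
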